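# Homology and Derived Series of Groups: Arbitrary Targets and an Optimal Dwyer Filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran and Harvey proved analogues of the theorems of Stallings and Dwyer for the torsion-free derived series, for maps from a finitely generated group to a finitely related group $B$. We show that their injectivity theorem holds for every group $B$. For finitely generated $B$ we also reduce their hypothesis on $H_2$ to surjectivity onto a quotient of dimension at most $\beta_1(B)$, and we show that the dimension of this quotient is the least possible. Applications are given to free solvable subgroups, to homological localization, and to links with vanishing Milnor invariants.

## 1. Introduction

The homology of the complement of an embedding is usually fixed by duality, while its fundamental group is not. To extract invariants from the group, one needs to know which of its quotients are controlled by homology. The model results concern the lower central series $\gamma_kG$. Stallings [St] showed that the quotients $G/\gamma_kG$ are preserved by maps that are bijective on $H_1$ and surjective on $H_2$. Dwyer found how much of $H_2$ is needed for a given $k$.

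**Theorem 1.1** (Dwyer [Dw, Theorem 1.1]). *Let $\phi:A\to B$ induce an isomorphism on $H_1(-;\mathbb Z)$, and let $k\ge2$. Then $\phi$ induces an isomorphism $A/\gamma_{k+1}A\cong B/\gamma_{k+1}B$ if and only if $H_2(A;\mathbb Z)$ maps onto $H_2(B;\mathbb Z)$ modulo the kernel of $H_2(B;\mathbb Z)\to H_2(B/\gamma_kB;\mathbb Z)$.*

From now on homology has rational coefficients unless others are shown. We write $\Phi_k(B)$ for the kernel of $H_2(B)\to H_2(B/\gamma_kB)$.

For solvable quotients the appropriate series is Harvey's **torsion-free derived series** [Ha]. One sets $G^{(0)}_H=G$ and lets $G_H^{(n+1)}$ be the preimage in $G_H^{(n)}$ of the torsion submodule of the $\mathbb Z[G/G_H^{(n)}]$-module $G_H^{(n)}/[G_H^{(n)},G_H^{(n)}]$. The groups $G/G_H^{(n)}$ are poly-(torsion-free abelian), or PTFA. Let $r_n(G)$ be the rank of $G_H^{(n)}/G_H^{(n+1)}$ over $\mathbb Z[G/G_H^{(n)}]$, and let $\Phi_H^{(n)}(G)$ be the image of $H_2(G_H^{(n)})\to H_2(G)$. Building on Strebel's work [Str] and on [CH1], Cochran and Harvey proved the following.

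**Theorem 1.2** ([CH2, Theorem 2.1]). *Let $A$ be finitely generated and $B$ finitely related. Suppose that $\phi:A\to B$ is injective on $H_1$ and that $H_2(A)\to H_2(B)/\Phi_H^{(n)}(B)$ is onto. Then $\phi$ induces a monomorphism $A/A_H^{(n+1)}\to B/B_H^{(n+1)}$. If $\phi$ is bijective on $H_1$, then $r_n(A)=r_n(B)$.*

Our main result removes the hypothesis on $B$ from the injectivity statement.

**Theorem 2.1** (Main Theorem). *Let $A$ be finitely generated and let $B$ be any group. Suppose that $\phi:A\to B$ is injective on $H_1$ and that $H_2(A)\to H_2(B)/\Phi_H^{(n)}(B)$ is onto. Then $\phi$ induces monomorphisms $A/A_H^{(i+1)}\to B/B_H^{(i+1)}$ for all $i\le n$. If moreover $B$ is finitely generated and $\phi$ is bijective on $H_1$, then $r_i(A)=r_i(B)$ for all $i\le n$.*

This contains Theorem 1.2, because a finitely related group with finite first Betti number is finitely generated. Neither remaining finiteness hypothesis can be dropped (Example 2.8). The key proposition of [CH2], which concerns arbitrary PTFA coefficients, is false for general $B$ (Example 2.9). Our proof therefore uses a different property of the groups $B/B_H^{(n)}$.

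Our second result concerns the hypothesis on $H_2$. For finitely generated $G$, put $e_n(G)=\beta_1(G)-1-r_n(G)$ if $n\geq 1$ and $\beta_1(G)\ge1$, and put $e_n(G)=0$ otherwise.

**Theorem 3.1** (Optimal filtration). *Let $B$ be finitely generated. There are subspaces $H_2(B)=\Psi^{(0)}\supseteq\Psi^{(1)}\supseteq\cdots$ and an integer $k$ such that the following hold for every $n$.*

1. *$\Psi^{(n)}$ contains $\Phi_H^{(n)}(B)+\Phi_k(B)$ and has codimension $e_n(B)$.*
2. *Theorem 2.1 remains true for maps into $B$ when $\Phi_H^{(n)}(B)$ is replaced by $\Psi^{(n)}$.*
3. *No subspace of smaller codimension has property 2.*

For example, take $B=\mathbb Z^m$ and $n\geq1$. Theorem 1.2 requires all $\binom m2$ dimensions of $H_2(B)$, whereas Theorem 3.1 requires $m-1$ of them. For general finitely generated $B$, a single nilpotent quotient controls the whole torsion-free derived series (Corollary 4.2). This has a consequence for link concordance that was proved in [CH2] for finite $E$-links.

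**Theorem 4.4.** *Harvey's invariant $\rho_n$ vanishes on every rationally $(n.5)$-solvable link whose Milnor invariants all vanish.*

The later treatments of the torsion-free derived series known to us, [Ha], [Cha] and [CH4], keep a finiteness assumption on the target. Cha and Orr [CO] enlarged the class of coefficient groups for finitely generated chain complexes. They also proved an injectivity theorem for arbitrary groups, but for different series, defined using Bousfield localization. Corollary 4.2 has antecedents in [CH3], where the derived $p$-series is controlled through nilpotent quotients, and in the theorem of Bridson and Reid [BR] that the pro-$p$ completion of a finitely presented residually torsion-free nilpotent group determines its first $L^2$-Betti number.

Several of our tools are borrowed. Lemma 2.2 is essentially due to Cochran and Harvey. The device of algebraically attaching 3-cells comes from [CH2], and our use of derivations is that of the Magnus embedding [Ma]. The coordinates in Section 3 imitate the Malcev–Hall coordinates of a nilpotent group [Hal], and the valuation they define is modelled on those of Cohn and Lichtman for enveloping algebras [Co], [Li].

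## 2. The Main Theorem

**Theorem 2.1** (Main Theorem). *Let $A$ be finitely generated and let $B$ be any group. Suppose that $\phi:A\to B$ is injective on $H_1$ and that $H_2(A)\to H_2(B)/\Phi_H^{(n)}(B)$ is onto. Then $\phi$ induces monomorphisms $A/A_H^{(i+1)}\to B/B_H^{(i+1)}$ for all $i\le n$. If moreover $B$ is finitely generated and $\phi$ is bijective on $H_1$, then $r_i(A)=r_i(B)$ for all $i\le n$.*

We first translate the conclusion into a statement about modules. Modules are left modules unless we say otherwise. Subgroups of PTFA groups are PTFA. If $\Gamma$ is PTFA, then $\mathbb Q\Gamma$ is a two-sided Ore domain (see [CH1, Section 2]), and we denote its skew field of fractions by $\mathcal K\Gamma$. Finitely many elements of $\mathcal K\Gamma$ have a common denominator on either side.

Given $\psi:G\to\Gamma$, let $J_G$ be the augmentation ideal of $\mathbb QG$, and put
$$M_G=\mathbb Q\Gamma\otimes_{\mathbb QG}J_G,\qquad dg=1\otimes(g-1).$$
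Then $d(gh)=dg+g\,dh$, and $M_G$ is finitely generated if $G$ is. Let $K_G$ be a $K(G,1)$ with a single vertex $*$. For a right $\mathbb Q\Gamma$-module $X$ we have, tensoring over $\mathbb Q\Gamma$,
$$X\otimes M_G=H_1(K_G,*;X)=C_1(K_G;X)/\partial C_2(K_G;X).$$
Enlarging $\Gamma$ only extends scalars in the vector space $\mathcal K\Gamma\otimes M_G$.

We realize $\phi$ by an inclusion $K_A\subset K_B$, obtained by attaching cells of positive dimension to $K_A$. When $A$ and $B$ are finitely generated, we take both 1-skeleta finite.

There is an exact sequence
$$0\to H_1(G;\mathcal K\Gamma)\to\mathcal K\Gamma\otimes M_G\to\mathcal K\Gamma,$$
in which the last map sends $dg$ to $\psi(g)-1$. Suppose that $\ker\psi=G_H^{(i)}$. By Shapiro's lemma, $H_1(G;\mathcal K\Gamma)$ has dimension $r_i(G)$, and $G_H^{(i+1)}$ is the kernel of $G_H^{(i)}\to H_1(G;\mathcal K\Gamma)$ (compare [CH2, Proposition 2.5]). Hence
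$$G_H^{(i+1)}=\{g\in G: dg=0\text{ in }\mathcal K\Gamma\otimes M_G\},\tag{2.1}$$
and, for finitely generated $G$,
$$\dim \mathcal K\Gamma\otimes M_G=\beta_1(G)-e_i(G).\tag{2.2}$$

Write $\Gamma_i=B/B_H^{(i)}$ and $\mathcal K_i=\mathcal K\Gamma_i$.

**Lemma 2.2** (compare [Ha, Theorem 2.4]). *If $\mathcal K_i\otimes M_A\to\mathcal K_i\otimes M_B$ is injective for all $i\le n$, then $\phi^{-1}(B_H^{(i+1)})=A_H^{(i+1)}$ for all $i\le n$. If these maps are bijective and $A$ and $B$ are finitely generated, then $r_i(A)=r_i(B)$ for all $i\le n$.*

*Proof.* By induction, $A\to\Gamma_i$ has kernel $A_H^{(i)}$. So (2.1) applies to both $A$ and $B$ with $\Gamma=\Gamma_i$, which gives the first claim. The second follows from (2.2), the case $i=0$ giving $\beta_1(A)=\beta_1(B)$. ∎

Rank inequalities, as used in [CH2], require finitely generated chain groups. We work instead with coefficient modules that are built from the trivial module by extensions and unions. For these, a vanishing statement in rational homology carries over with no finiteness assumption. The difficulty is to find enough of them.

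**Definition 2.3.** A $\mathbb Q\Gamma$-module is **hypercentral** if it is the union of a continuous well-ordered ascending chain of submodules, starting at $0$, on whose successive quotients $\Gamma$ acts trivially. The group $\Gamma$ is **separated** if every $g\ne1$ acts nontrivially on some hypercentral module.

Hypercentral modules are closed under quotients, extensions and ascending unions. They are also closed under $\otimes_{\mathbb Q}$ with the diagonal action, as one sees by filtering one factor. A nonzero hypercentral module contains a nonzero fixed vector.

**Proposition 2.4.** *For every group $G$ and every $n$, all countable subgroups of $G/G_H^{(n)}$ are separated.*

**Proposition 2.5.** *Let $\Gamma$ be a PTFA group whose countable subgroups are separated, and let $\psi:B\to\Gamma$ have kernel $N$. Suppose that $A$ is finitely generated, that $\phi:A\to B$ is injective on $H_1$, and that $H_2(B)$ is spanned by the images of $H_2(A)$ and $H_2(N)$. Then*
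$$\mathcal K\Gamma\otimes M_A\to\mathcal K\Gamma\otimes M_B$$
*is injective. It is bijective if, in addition, $B$ is finitely generated and $\phi$ is bijective on $H_1$.*

*Proof of Theorem 2.1.* Let $i\le n$. Since $B_H^{(n)}\subset B_H^{(i)}$, Proposition 2.4 allows us to apply Proposition 2.5 to $B\to\Gamma_i$. Now use Lemma 2.2. ∎

### 2.1. Proof of Proposition 2.4

We extend functions $\Gamma\to\mathbb Q$ linearly to $\mathbb Q\Gamma$. The following interpolation principle will be used repeatedly. Suppose that an algebra of functions on $\Gamma$ contains the constants and separates points. Then it takes arbitrary values on any finite set, so no nonzero element of $\mathbb Q\Gamma$ is annihilated by all of its functions.

**Lemma 2.6.** *Let $\Gamma$ be separated and $0\ne\mu\in\mathbb Q\Gamma$. There are a hypercentral module $Y$ and an element $y\in Y$ such that $\mu y$ is a nonzero fixed vector.*

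*Proof.* Consider the functions $g\mapsto\ell(gy)$, where $y$ lies in a hypercentral module and $\ell$ is a linear functional on that module. Direct sums and tensor products show that these functions form an algebra. It contains the constants, and it separates points by hypothesis. By interpolation, $\mu y\ne0$ for some $y$ in some hypercentral module.

Divide this module by a submodule that is maximal among those not containing $\mu y$. In the quotient $Y$, every nonzero submodule contains $\mu y$. One such submodule is the line spanned by a fixed vector, so $\mu y$ is fixed. ∎

The next lemma is the main step.

**Lemma 2.7.** *Let $\Gamma$ be a countable separated PTFA group. There are a hypercentral module $X$ and a $\mathbb Q\Gamma$-linear map $f:\mathcal K\Gamma\to X$ with $f(1)\ne0$.*

*Proof.* Write $\Lambda=\mathbb Q\Gamma$ and $\mathcal K=\mathcal K\Gamma$. We first prove a division property.

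*Claim. If $X$ is hypercentral, $x\in X$ and $0\ne\lambda\in\Lambda$, then $X$ embeds in a hypercentral module $X'$ such that $x\in\lambda X'$.*

Give $X\otimes_{\mathbb Q}\mathcal K$ the diagonal left action of $\Gamma$. This commutes with right multiplication by $\mathcal K$ on the second factor. The hypercentral chain of $X$ induces a chain in $X\otimes_{\mathbb Q}\mathcal K$ whose successive quotients are direct sums of copies of $\mathcal K$. By transfinite induction, $\lambda$ acts surjectively on $X\otimes_{\mathbb Q}\mathcal K$.

Choose $w_0$ with $\lambda w_0=x\otimes1$. Then choose $0\ne\mu\in\Lambda$ such that $w=w_0\mu$ lies in $X\otimes_{\mathbb Q}\Lambda$. We have
$$\lambda w=x\otimes\mu.$$
Take $Y$ and $y$ from Lemma 2.6 for this $\mu$, and put $X'=X\otimes_{\mathbb Q}Y$. Since $\mu y$ is nonzero and fixed, $x'\mapsto x'\otimes\mu y$ embeds $X$ in $X'$ as a submodule. The map $X\otimes_{\mathbb Q}\Lambda\to X'$ given by $x'\otimes\nu\mapsto x'\otimes\nu y$ is equivariant. It sends $w$ to an element $w'$ with $\lambda w'=x\otimes\mu y$. This proves the claim.

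Since $\mathcal K$ is countable, common denominators exhibit it as an ascending union of free modules $\Lambda s_j^{-1}$, with $s_0=1$. Write $s_{j-1}^{-1}=\lambda_js_j^{-1}$ with $0\ne\lambda_j\in\Lambda$. Start with the trivial module $X_0=\mathbb Q$ and $x_0=1$. The claim gives hypercentral modules $X_0\subset X_1\subset\cdots$ and elements $x_j\in X_j$ with $x_{j-1}=\lambda_jx_j$. Put $X=\bigcup X_j$ and $f(s_j^{-1})=x_j$. ∎

*Proof of Proposition 2.4.* We use induction on $n$, the case $n=0$ being trivial. Let $\Delta$ be a countable subgroup of $G/G_H^{(n+1)}$, and let $\bar\Delta$ be its image in $\Gamma=G/G_H^{(n)}$. By induction $\bar\Delta$ is separated, so Lemma 2.7 gives a map $f:\mathcal K\bar\Delta\to X$.

By (2.1), $d$ descends to a derivation $\Delta\to V=\mathcal K\Gamma\otimes M_G$ that vanishes only at the identity. Let $1\ne g\in\Delta$. Regard $V$ as a vector space over the skew subfield $\mathcal K\bar\Delta$, and choose a linear map $u:V\to\mathcal K\bar\Delta$ with $u(dg)=1$. Then $\delta=f\circ u\circ d$ is a derivation $\Delta\to X$ with $\delta(g)\ne0$. The formula
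$$h\cdot(x,t)=(hx+t\delta(h),\,t)$$
makes $X\oplus\mathbb Q$ a $\Delta$-module. It is hypercentral, being an extension of $\mathbb Q$ by $X$, and $g$ moves $(0,1)$. ∎

### 2.2. Proof of Proposition 2.5

Suppose first that $B$ is countable. We may replace $\Gamma$ by $\psi(B)$. Then $\Gamma$ is separated and $H_2(B;\Lambda)=H_2(N)$, where $\Lambda=\mathbb Q\Gamma$.

*Step 1. If $M$ is a finitely generated $\Lambda$-module and $m\in M$ is not torsion, then $x\otimes m\ne0$ in $X\otimes M$ for some element $x$ of some hypercentral right module $X$.*

There is a linear map $u:M\to\mathcal K\Gamma$ with $u(m)\ne0$. After right multiplication by a common denominator, it takes values in $\Lambda$. Lemma 2.6, transferred to right modules by $g\mapsto g^{-1}$, gives $x\in X$ with $x\,u(m)\ne0$. This element is the image of $x\otimes m$ under $1\otimes u$.

*Step 2. For every hypercentral right module $X$, the map $X\otimes M_A\to X\otimes M_B$ is injective.*

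Form a free complex $D_*$ from $C_*(K_B,K_A;\Lambda)$ by adding one generator in degree 3 for each cycle $z\in C_2(K_B;\Lambda)$, with boundary the image of $z$. Then $H_2(X\otimes D_*)$ is the quotient of $H_2(K_B,K_A;X)$ by the classes $x\otimes z$. All of these classes come from $H_2(K_B;X)$.

The hypotheses on $H_1$ and $H_2$ say that $H_2(K_B,K_A)$ is spanned by the image of $H_2(N)$. Thus $H_2(\mathbb Q\otimes D_*)=0$. The functor $X\mapsto H_2(X\otimes D_*)$ is half exact and commutes with direct sums and directed unions. It therefore vanishes on all hypercentral modules. For these, the first map in the exact sequence
$$H_2(K_B;X)\to H_2(K_B,K_A;X)\to X\otimes M_A\to X\otimes M_B$$
is onto, which proves Step 2.

By Steps 1 and 2, every element in the kernel of $M_A\to M_B$ is torsion. Since $\mathcal K\Gamma$ is flat over $\Lambda$, this proves injectivity for countable $B$.

Suppose that $B$ is finitely generated and $\phi$ is bijective on $H_1$. The cokernel $Q$ of $M_A\to M_B$ is finitely generated and satisfies $\mathbb Q\otimes Q=0$. By transfinite induction, $X\otimes Q=0$ for every hypercentral $X$. Step 1 shows that $Q$ is torsion, which proves bijectivity.

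Finally let $B$ be arbitrary. Call a countable subgroup $B'\supset\phi(A)$ *good* if $H_2(B')$ is spanned by the images of $H_2(A)$ and $H_2(N\cap B')$.

Let $B_0\supset\phi(A)$ be any countable subgroup. The homology of a countable group is countable, and homology commutes with directed unions. We can therefore choose countable subgroups $B_0\subset B_1\subset\cdots$ such that the image of $H_2(B_j)$ in $H_2(B_{j+1})$ lies in the span of the images of $H_2(A)$ and $H_2(N\cap B_{j+1})$. Their union is good.

Hence $B$ is the directed union of its good subgroups $B'$, and $M_B=\varinjlim M_{B'}$. Each map $\mathcal K\Gamma\otimes M_A\to\mathcal K\Gamma\otimes M_{B'}$ is injective by the countable case, so their limit is injective. ∎

### 2.3. Two examples

**Example 2.8.** Examples of the following kind are well known. Let
$$C=\langle t,w_0,w_1,\dots\mid w_j=[t,w_{j+1}]\rangle.$$
This is the ascending union of the free groups $\langle t,w_j\rangle$, so $H_2(C)=0$, and $H_1(C)=\mathbb Q$. With $\Gamma=\langle t\rangle$, the relations of $M_C$ are $dw_j=(t-1)dw_{j+1}$, so $r_1(C)=1$.

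Both $C\to\langle t\rangle$ and $\langle t\rangle\to C$ are homology equivalences. The first is not injective on $C/C_H^{(2)}$, so $A$ must be finitely generated in Theorem 2.1. The second does not preserve $r_1$, so $B$ must be finitely generated in the statement about ranks.

**Example 2.9.** For finitely related $B$, Proposition 2.5 holds for every PTFA group $\Gamma$ [CH2, Proposition 2.6]. For general $B$ it does not.

Let $\Gamma=\langle a,t\mid tat^{-1}=a^{-1}\rangle$ act on $N=\mathbb Q[t^{\pm1},(t+1)^{-1}]$, with $a$ acting trivially. Put $B=N\rtimes\Gamma$ and $A=\Gamma*\langle y\rangle$. Let $\phi$ be the identity on $\Gamma$ and send $y$ to $1\in N$. Then $\phi$ is bijective on $H_1$.

Since $t-1$ is injective and $t+1$ is surjective on $N$, we have $H_1(\Gamma;N)=0$. Also $H_2(\Gamma)=0$, so $H_2(N)\to H_2(B)$ is onto. However, $H_1(A;\mathcal K\Gamma)$ has dimension one, while $H_1(B;\mathcal K\Gamma)=\mathcal K\Gamma\otimes N=0$.

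## 3. An Optimal Dwyer Filtration

In this section $B$ is finitely generated, $\Lambda_n=\mathbb Q\Gamma_n$, and $I$ denotes an augmentation ideal.

**Theorem 3.1** (Optimal filtration). *There are subspaces $H_2(B)=\Psi^{(0)}\supseteq\Psi^{(1)}\supseteq\cdots$ and an integer $k$ such that the following hold for every $n$.*

1. *$\Psi^{(n)}$ contains $\Phi_H^{(n)}(B)+\Phi_k(B)$ and has codimension $e_n(B)$.*
2. *Theorem 2.1 remains true for maps into $B$ when $\Phi_H^{(n)}(B)$ is replaced by $\Psi^{(n)}$.*
3. *No subspace of smaller codimension has property 2.*

The classes in $\Phi_H^{(n)}(B)$ are the augmentations of cycles with coefficients in $\Lambda_n$. We shall enlarge this space by admitting the *leading terms* of all such cycles. To define leading terms we need a valuation.

### 3.1. Coordinates and valuations

Let $\{c_\alpha\}_{\alpha\in S}$ be functions $\Gamma\to\mathbb Q$, indexed by a well-ordered set. A *multi-index* is a finitely supported map $m:S\to\mathbb N$. We write $c^m$ for the function $\prod c_\alpha^{m_\alpha}$, extended linearly to $\mathbb Q\Gamma$. We compare two multi-indices at the largest $\alpha$ at which they differ. This is a well-ordering compatible with addition.

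Call the family a **triangular system** if:

- (a) it separates the points of $\Gamma$;
- (b) $c_\alpha(gh)-c_\alpha(g)-c_\alpha(h)$ is a polynomial in the $c_\beta(g)$ and $c_\beta(h)$ with $\beta<\alpha$;
- (c) each $c_\alpha$ vanishes on some power of $I$.

Multiplying out (b) gives finite expansions
$$c^m(\lambda\mu)=\sum_{p+q\le m}a^m_{pq}\,c^p(\lambda)\,c^q(\mu)\qquad(\lambda,\mu\in\mathbb Q\Gamma),\tag{3.1}$$
where $a^m_{pq}=\prod_\alpha\binom{m_\alpha}{p_\alpha}$ whenever $p+q=m$. The diagonal map sends $I^j$ into $\sum_i I^i\otimes I^{j-i}$. So (c) implies that every monomial $c^m$ vanishes on some power of $I$.

**Lemma 3.2.** *The groups $\Gamma_n$ have triangular systems, indexed by sets $S_n$, with the following compatibility. The set $S_n$ is an initial segment of $S_{n+1}$, and the corresponding "old" functions on $\Gamma_{n+1}$ are pulled back from $\Gamma_n$. For each "new" index $\alpha\in S_{n+1}\setminus S_n$ and each fixed $h$, the difference $c_\alpha(gh)-c_\alpha(g)$ is a polynomial in the old functions of $g$.*

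*Proof.* Take $S_0=\emptyset$, and suppose the system on $\Gamma_n$ is given. Identify $\mathcal K_n\otimes M_B$ with $\mathcal K_n^l$. Since $M_B$ is finitely generated, right multiplication by a common denominator moves its image into $\Lambda_n^l$. By (2.1), $d$ then gives an injective derivation
$$(\delta_1,\dots,\delta_l):\Gamma_{n+1}\to\Lambda_n^l.$$

For $1\le j\le l$ and each multi-index $m$ on $S_n$, define $c_{j,m}(g)=c^m(\delta_j(g))$. Order the pairs $(j,m)$ lexicographically and place them after $S_n$. The new functions separate points, by interpolation in $\Lambda_n$. By (3.1),
$$c_{j,m}(gh)=c_{j,m}(g)+\sum_{p+q\le m}a^m_{pq}\,c^p(g)\,c_{j,q}(h).$$
The only term in the sum with $q=m$ is $c_{j,m}(h)$. This proves (b) and the compatibility statement.

Finally, the linear extension of $\delta_j$ satisfies $\delta_j(\lambda\mu)=\lambda\,\delta_j(\mu)$ for $\mu\in I$. It therefore maps $I^{k+1}$ into $I^k$, which proves (c). ∎

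Fix these systems. For $0\ne\lambda\in\Lambda_n$, let $v(\lambda)$ be the least $m$ with $c^m(\lambda)\ne0$. It exists by interpolation. Put $v(0)=\infty$. Clearly $v(\lambda+\mu)\ge\min(v(\lambda),v(\mu))$.

In (3.1), every term vanishes if $m<v(\lambda)+v(\mu)$. Exactly one term is nonzero if $m=v(\lambda)+v(\mu)$. Hence
$$v(\lambda\mu)=v(\lambda)+v(\mu).$$
As for any valuation on an Ore domain [Co, §9.1], the formula $v(s^{-1}\lambda)=v(\lambda)-v(s)$ extends $v$ to a valuation on $\mathcal K_n$. Its valuation ring $\mathcal O_n=\{v\ge0\}$ is a local ring containing $\Lambda_n$, with maximal ideal $\mathfrak m=\{v>0\}$.

If $v(\lambda)=v(s)=m$, then $s^{-1}\lambda$ is congruent modulo $\mathfrak m$ to the rational number $c^m(\lambda)/c^m(s)$. Thus $\mathcal O_n/\mathfrak m=\mathbb Q$, and the residue map restricts to the augmentation on $\Lambda_n$. Any finite family in $\mathcal K_n$ can be scaled into $\mathcal O_n$, so $\mathcal K_n$ is an Ore localization of $\mathcal O_n$ and is flat over it.

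**Lemma 3.3.** *The $\mathcal O_n$-span $T$ of any subset $Z\subset\Lambda_n^b$ is a free module of finite rank.*

*Proof.* We use induction on $b$. We may assume that some element of $Z$ has nonzero first coordinate. Since multi-indices are well-ordered, we can choose $z\in Z$ with $v(z_1)$ least. For $y\in Z$ we have $y_1z_1^{-1}\in\mathcal O_n$. Hence $T=\mathcal O_nz\oplus T'$, where $T'$ is spanned by the vectors $y'=y-y_1z_1^{-1}z$.

Choose $0\ne s\in\Lambda_n$ with $z_1^{-1}z_js\in\Lambda_n$ for all $j$. Then every $y's$ lies in $0\oplus\Lambda_n^{b-1}$. By induction, $T'\cong T's$ is free of finite rank. ∎

### 3.2. The filtration

**Definition 3.4.** Let $\Psi^{(n)}$ be the image of the map $H_2(B;\mathcal O_n)\to H_2(B)$ induced by the residue map.

Every rational boundary is the residue of an $\mathcal O_n$-boundary. So a rational cycle represents a class in $\Psi^{(n)}$ exactly when it is the residue of an $\mathcal O_n$-cycle.

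With this definition we obtain an equivalence, as in Dwyer's theorem.

**Proposition 3.5.** *Let $A$ be finitely generated, and let $\phi:A\to B$ be injective on $H_1$. If $H_2(A)\to H_2(B)/\Psi^{(n)}$ is onto, then*
$$\mathcal O_n\otimes M_A\to\mathcal O_n\otimes M_B$$
*is injective. If $\phi$ is bijective on $H_1$, then this map is bijective if and only if $H_2(A)\to H_2(B)/\Psi^{(n)}$ is onto.*

*Proof.* Write $\mathcal O=\mathcal O_n$ and $T=\partial C_2(K_B;\mathcal O)$. By Lemma 3.3, $T$ is finitely generated. Choose 2-cells $\sigma_1,\dots,\sigma_l$ of $K_B$ whose boundaries form a basis of $\partial C_2(K_B,K_A;\mathbb Q)$.

Assume the condition on $H_2$. Any rational 2-chain of $K_B$ is a combination of the $\sigma_j$ plus a relative cycle. By injectivity on $H_1$, a relative cycle is a chain of $K_A$ plus an absolute cycle. By the condition on $H_2$, an absolute cycle is a cycle of $K_A$ plus the residue of an $\mathcal O$-cycle. Therefore
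$$C_2(K_B;\mathcal O)=C_2(K_A;\mathcal O)+\sum_j\mathcal O\sigma_j+\ker\partial+\mathfrak m\,C_2(K_B;\mathcal O).$$
Applying $\partial$ and then Nakayama's lemma, we obtain
$$T=\partial C_2(K_A;\mathcal O)+\sum_j\mathcal O\,\partial\sigma_j.$$

The images of the $\partial\sigma_j$ in $C_1(K_B,K_A;\mathcal O)$ have independent residues. They are therefore independent over $\mathcal O$, as one sees by dividing a relation by a coefficient of least value. It follows that
$$T\cap C_1(K_A;\mathcal O)=\partial C_2(K_A;\mathcal O),$$
which is the required injectivity. If $\phi$ is also onto on $H_1$, surjectivity follows from Nakayama's lemma, since $M_B$ is finitely generated.

Conversely, suppose that the map is bijective. Then $H_1(K_B,K_A;\mathcal O)=0$, and $H_2(K_B;\mathcal O)\to H_2(K_B,K_A;\mathcal O)$ is onto. The first fact says that the relative boundary map $C_2\to C_1$ over $\mathcal O$ is a split surjection. So every rational relative 2-cycle is the residue of a relative $\mathcal O$-cycle. By the second fact, $\Psi^{(n)}$ maps onto $H_2(K_B,K_A)$. Hence $H_2(B)=\Psi^{(n)}+\phi_*H_2(A)$. ∎

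### 3.3. Proof of Theorem 3.1

Let $K_B$ have $b$ one-cells, giving a presentation $B=F/R$ with $F$ free of rank $b$. Write $\beta=\beta_1(B)$ and $T=\partial C_2(K_B;\mathcal O_n)\subset\mathcal O_n^b$. Since $\mathcal O_0=\mathbb Q$, we have $\Psi^{(0)}=H_2(B)$.

*The codimension.* By Lemma 3.3 and (2.2), $T$ is free of rank $b-\beta+e_n(B)$. The surjection $C_2(K_B;\mathcal O_n)\to T$ therefore splits. So the residues of $\mathcal O_n$-cycles form the kernel of the induced surjection
$$C_2(K_B;\mathbb Q)\to T/\mathfrak mT.\tag{3.2}$$
They have codimension $b-\beta+e_n(B)$ in $C_2(K_B;\mathbb Q)$, while the rational cycles have codimension $b-\beta$. Thus $\Psi^{(n)}$ has codimension $e_n(B)$ in $H_2(B)$.

*The inclusion $\Psi^{(n+1)}\subset\Psi^{(n)}$.* Let $z$ be an $\mathcal O_{n+1}$-cycle, with coefficients $z_i$ and residues $\bar z_i\in\mathbb Q$. Choose $0\ne s\in\Lambda_{n+1}$ with all $sz_i\in\Lambda_{n+1}$. Write $v(s)=m'+m''$, where $m'$ is supported on the old indices and $m''$ on the new ones.

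Define a $\mathbb Q$-linear map $\pi:\Lambda_{n+1}\to\Lambda_n$ by $\pi(g)=c^{m''}(g)\,\bar g$, where $\bar g$ is the image of $g$ in $\Gamma_n$. For every old multi-index $p$,
$$c^p(\pi(\lambda))=c^{p+m''}(\lambda).\tag{3.3}$$
We claim that
$$\pi(\lambda h)=\pi(\lambda)\bar h\qquad\text{whenever }v(\lambda)\ge m''\text{ and }h\in\Gamma_{n+1}.\tag{3.4}$$
Indeed, for old $p$, the number $c^p(\pi(\lambda h)-\pi(\lambda)\bar h)$ is the value at $\lambda$ of the function
$$g\mapsto c^p(gh)\,\big(c^{m''}(gh)-c^{m''}(g)\big).$$
By Lemma 3.2, this function is a combination of monomials $c^{p'+q}$ with $p'$ old, $q$ new and $q<m''$. All these multi-indices $p'+q$ are less than $m''$, so the value is zero. Interpolation now gives (3.4).

The boundary map acts on coefficients by right multiplication, and $v(sz_i)\ge m''$ for all $i$. By (3.4), applying $\pi$ to the coefficients of $sz$ produces a $\Lambda_n$-cycle $z^*$. Since $v(sz_i-\bar z_is)>m'+m''$, equation (3.3) gives
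$$v(\pi(s))=m',\qquad v\big(z_i^*-\bar z_i\,\pi(s)\big)>m'.$$
Thus $\pi(s)^{-1}z^*$ is an $\mathcal O_n$-cycle with the same residue as $z$.

*The inclusions in 1.* The subspace $\Phi_H^{(n)}(B)$ is the image of $H_2(B;\Lambda_n)$, so it lies in $\Psi^{(n)}$.

Next fix a basis of $T$. Its coordinate functionals extend linearly to $\mathcal K_n^b$. They therefore have the form $y\mapsto(y\cdot w_j)s^{-1}$, with column vectors $w_j\in\Lambda_n^b$ and a common denominator $s\in\Lambda_n$. Choose $k$ such that $c^{v(s)}$ vanishes on $I^k$.

Suppose that $y\in T$ has all its entries in $I^k$. Then $v(y\cdot w_j)\ge v(s)$ because $y\in T$, and equality is impossible because $y\cdot w_j\in I^k$. Hence $y\in\mathfrak mT$.

By Hopf's formula, $\Phi_k(B)$ is spanned by the classes of relators $r\in R\cap\gamma_{k+1}F$. A disk bounding such an $r$ gives a $\Lambda_n$-chain whose residue represents the class of $r$. The boundary of this chain is the vector of Fox derivatives of $r$, whose entries lie in $I^k$. So the residue lies in the kernel of (3.2), and $\Phi_k(B)\subset\Psi^{(n)}$.

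The descending chain $\Psi^{(n)}$ has codimension at most $\beta$, so it is eventually constant. Since $\Phi_k(B)$ decreases with $k$, one value of $k$ serves for all $n$.

*Proof of 2.* If $H_2(A)$ maps onto $H_2(B)/\Psi^{(n)}$, then it maps onto $H_2(B)/\Psi^{(i)}$ for each $i\le n$. Apply Proposition 3.5, tensor with $\mathcal K_i$, and use Lemma 2.2.

*Proof of 3.* Let $W\subset H_2(B)$ have codimension $e<e_n(B)$. Choose $b-\beta$ elements of $R$ that are independent in $H_1(F)$. Choose also $e$ elements of $R\cap[F,F]$ whose classes span $H_2(B)/W$. Let $A$ be the quotient of $F$ by all these relators.

The epimorphism $\phi:A\to B$ is bijective on $H_1$, and $H_2(A)\to H_2(B)/W$ is onto. For any coefficient group, $M_A$ has $b$ generators and $b-\beta+e$ relations. By (2.2),
$$e_n(A)\le e<e_n(B).$$

If $\phi$ induced a monomorphism $A/A_H^{(n+1)}\to B/B_H^{(n+1)}$, that map would be an isomorphism. But $G/G_H^{(n+1)}$ determines $e_n(G)$, because the $i$-th term of its torsion-free derived series is $G_H^{(i)}/G_H^{(n+1)}$ for $i\le n+1$ [CH1, Proposition 2.5]. This is a contradiction. ∎

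**Remark 3.6.** The subspaces $\Psi^{(n)}$ depend on the choice of coordinates. For $B=\mathbb Z^m$, with basis $x_1,\dots,x_m$ and the standard coordinates in this order, divide the Koszul 2-cycles involving $x_1$ by $x_1-1$. Together with the codimension formula, this shows that for $n\geq1$ the space $\Psi^{(n)}$ is spanned by the $x_j\wedge x_l$ with $1<j<l$.

**Remark 3.7.** No condition on the image of $H_2(A)$ alone can be equivalent to the conclusion of Theorem 2.1. The abelianization maps from the free group of rank two and from the Heisenberg group to $\mathbb Z^2$ are both zero on $H_2$. For $n\ge1$ the conclusion fails for the first and holds for the second. This is why optimality is expressed as in part 3.

## 4. Applications

### 4.1. Algebraic Applications

The first corollary removes the finiteness hypothesis from [CH2, Corollary 2.2].

**Corollary 4.1.** *Let $B$ be any group with $H_2(B)=\Phi_H^{(n)}(B)$. Then any family of elements that is linearly independent in $H_1(B)$ freely generates a copy of the free solvable group $F/F^{(n+1)}$ in $B/B_H^{(n+1)}$.*

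*Proof.* It suffices to treat finite families. Apply Theorem 2.1 to the map $F\to B$, and use $F_H^{(n+1)}=F^{(n+1)}$ [Ha, Proposition 2.3]. ∎

**Corollary 4.2.** *For each finitely generated group $B$ there is an integer $k$ with the following property. If $A$ is finitely generated and $\phi:A\to B$ induces an isomorphism $A/\gamma_{k+1}A\cong B/\gamma_{k+1}B$, then for every $n$ the map $\phi$ embeds $A/A_H^{(n)}$ in $B/B_H^{(n)}$, and $r_n(A)=r_n(B)$.*

*Proof.* Take $k\ge2$ as in Theorem 3.1. By Theorem 1.1, $H_2(A)$ maps onto $H_2(B)/\Phi_k(B)$, and hence onto every $H_2(B)/\Psi^{(n)}$. Apply Theorem 3.1(2). ∎

For a subring $R\subset\mathbb Q$, Bousfield's $HR$-localization $A\to E(A)$ is bijective on $H_1(-;R)$ and surjective on $H_2(-;R)$ [Bo]. Its target need not be finitely related, so Theorem 1.2 does not apply to it. Theorem 2.1 does, and gives the following.

**Corollary 4.3.** *If $A$ is finitely generated, then $A/A_H^{(n)}$ embeds in $E(A)/E(A)_H^{(n)}$ for every $n$.*

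### 4.2. Topological Applications

For a link $L\subset S^3$, let $M_L$ be its zero-framed surgery and let $G=\pi_1(M_L)$. Harvey's invariant $\rho_n(L)$ is the von Neumann $\rho$-invariant of $M_L$ associated to $G\to G/G_H^{(n+1)}$ [Ha]. For the definition of rational $(n.5)$-solvability, see [CH2, Section 4]. We use only the following criterion [CH2, Corollary 4.10]: *if $M_L$ is rationally $(n.5)$-solvable and $r_{n+1}(G)=\beta_1(G)-1$, then $\rho_n(L)=0$.*

Cochran and Harvey verified the rank condition for finite $E$-links. They noted the conjecture that these are exactly the links with vanishing Milnor invariants. Corollary 4.2 gives the result for the latter class without that conjecture.

**Theorem 4.4.** *Harvey's invariant $\rho_n$ vanishes on every rationally $(n.5)$-solvable link whose Milnor invariants all vanish.*

*Proof.* Let $L$ have $m$ components, and let $F$ be free on a set of meridians. By Milnor [Mi], the vanishing of the invariants implies that the longitudes lie in every term of the lower central series of the link group, and that $F\to\pi_1(S^3\setminus L)$ induces isomorphisms on all lower central quotients. The group $G$ is obtained by killing the longitudes, so $F\to G$ also induces such isomorphisms. By Corollary 4.2,
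$$r_{n+1}(G)=r_{n+1}(F)=m-1=\beta_1(G)-1,$$
and the criterion applies. ∎
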